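\documentclass[aps,pre,reprint,amsmath,amssymb]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb E}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Exponentially long-lived wealth cycles from delayed relationship repair: Onset, amplitude, and an inequality law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations by Zhang \emph{et al.} suggest that common losses, equal production, and delayed repair of hostile relationships keep an economy cycling. We prove this for their stochastic $N$-agent model when relationships change in small steps and respond weakly to wealth disparity. One algebraic inequality decides whether any delay sustains macroscopic cycles. When it holds, every delay above an explicit linear threshold produces conflict cycles that last a time exponential in $N$, with probability exponentially close to one. At long delays the period approaches twice the delay, and conflict alternates between two explicit levels. Harmonic-mean wealth then cycles for every loss kernel. For the minimum kernel and moderate trade stakes, three balance laws also determine how total wealth and the Gini coefficient follow conflict. A block-averaged Gini crosses $1/2$ at an explicit conflict probability and falls during depletion. For the originally simulated rule parameters, without the small-step assumption, we prove that the number of cycles in a large population grows at least linearly with the delay.
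\end{abstract}
\maketitle

\section{Introduction}

An economy that both creates and destroys wealth need not settle at a constant stock. Can its own interactions keep it oscillating, or are the observed cycles only a long transient? Conservative exchange cannot change the total. Under the yard-sale rule, fair trades instead raise the Gini coefficient and concentrate wealth \cite{boghosian,borgers}. Growth permits several kinds of condensation \cite{galick}, and trades in which both parties lose have been studied at normalized total wealth \cite{calvelli}. Repeated collapse occurs in models with inequality-induced crises or dissatisfaction cascades \cite{benisty,jochim}.

Zhang \emph{et al.} \cite{zhang} proposed a mechanism based on persistent hostility with delayed repair. Their simulations, mainly with 100 agents, show tens of depletion--recovery cycles, with inequality falling as wealth is destroyed. Their analytic results concern the wealth ledger and a single encounter. They give no proof that the cycles persist, no formula for the onset or period, and no law relating inequality to conflict.

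Delayed negative feedback has a developed deterministic theory \cite{hayes,wright,hadeler,mpn,walther}, and a recent study proves a Hopf bifurcation in a replicator equation for delayed repression \cite{itkin}. Long-lived rhythms have been established for some stochastic mean-field systems \cite{ditlevsen,lucon}. These results do not apply directly here. The memory resides on $N(N-1)/2$ pairs, each responding to an unbounded wealth process that could condense.

We prove sustained cycles for the agent model itself on an open set of parameters. Relationships synchronize whatever wealth does, and their common level is trapped away from equilibrium. Moment estimates then carry the oscillation over to wealth and inequality. The results are analytic, and all simulation values quoted are from Ref.~\cite{zhang}.

\section{Model and observables}

We use the rules of Ref.~\cite{zhang}. In each round, all $N$ agents receive $P>0$, and $N$ encounters follow between independent, uniformly chosen pairs. A pair with hostility $s_{ij}$ fights with probability $p_{ij}=h+(1-h)s_{ij}$. If its wealths are $x\le y$, a conflict removes $\lambda K_\theta$ from each member, where
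\begin{equation}
K_\theta=(1-\theta)x+\theta\frac{xy}{x+y},\qquad 0\le\theta\le1 .
\end{equation}
Otherwise a fair coin decides who receives $rx$ from the other. With conflict indicator $I$ and disparity $d=(y-x)/(y+x)$, the visited hostility becomes
\begin{equation}\label{update}
\begin{aligned}
s'&=(1-b_t)[1-(1-s)(1-aI)(1-\gamma d)],\\
b_t&=\min[1,b_0+\kappa q_{\max(0,t-\tau)}].
\end{aligned}
\end{equation}
Here $q_t$ is the mean of $p_{ij}$ over all $M=N(N-1)/2$ pairs after $t$ rounds. A pair is visited at rate $\nu=N/M$ per round. We assume $0<h<1$, $0<\lambda<1$, and $0\le r<1$. Initially all $s_{ij}=0$, and all wealths are at most a constant $w_0$.

The \emph{reference values} of Ref.~\cite{zhang} are $h=0.02$, $a=r=\lambda=0.15$, $b_0=0.005$, $\kappa=0.416$, $\gamma=0.01$, and $P=1.5$.

Write
\begin{equation}
b_0=a\beta,\quad \kappa=ak,\quad \xi=a\nu t,\quad \tau=\lfloor T/(a\nu)\rfloor ,
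\end{equation}
with $\beta,k\ge0$ and $T>0$ fixed. Thus $\xi$ is a slow time and $T$ the scaled delay. A statement holds \emph{for slow relationships} if there are $a_0,c_0>0$ such that it holds up to round $e^{c_0N}$ whenever $0<a\le a_0$, $0\le\gamma\le a_0a$, and $N$ is large enough. The constants may depend on the fixed parameters and on the stated tolerances. No limit $a\to0$ or $\gamma\to0$ is taken.

We observe mean wealth $m=W/N$, the Gini coefficient $G=\sum_{i<j}|w_i-w_j|/(NW)$, and harmonic-mean wealth $\mathcal H=N/\sum_iw_i^{-1}$. Angular brackets average over agents or pairs. Time is divided into blocks of $L$ rounds, and an overline averages over the encounters in a block. Since $q$ moves by at most $L\nu$ in a block, we use its initial value.

A bound holds \emph{in typical blocks} if, for each $\varepsilon>0$, there is an $L$ with the following property. For large $N$ and any $n$ within the time horizon, the expected fraction of the first $n$ blocks that violate the bound by more than $\varepsilon$ is at most $\varepsilon$.

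\section{Sustained depletion and recovery}

\subsection{The conflict cycle and its onset}

Set $H=h(1-h)$ and $c=1-2h-\beta-kh$. The excess conflict probability $q-h$ will follow solutions of
\begin{equation}\label{dde}
\begin{gathered}
\dot z(\xi)=F(z(\xi),z(\xi-T)),\\
F(z,u)=H+cz-z^2-kzu .
\end{gathered}
\end{equation}
Its equilibrium $z_*$ is the positive root of $(k+1)z^2-cz-H$. The linearization has damping $\alpha=z_*+H/z_*$ and delayed feedback $B=kz_*$. We show that $B>\alpha$ exactly when
\begin{equation}\label{crit}
c>0\quad\text{and}\quad(k-1)c^2>4H .
\end{equation}
In that case define
\begin{equation}\label{onset}
\begin{aligned}
T_c&=\frac{\arccos(-\alpha/B)}{\sqrt{B^2-\alpha^2}},\\
z_\pm&=\frac12\left(c\pm\sqrt{c^2-\frac{4H}{k-1}}\right).
\end{aligned}
\end{equation}

\begin{theorem}\label{t1}
Suppose that Eq.~\eqref{crit} fails, or that it holds and $T>T_c$. There is a compact family $\mathcal A$ of solutions of Eq.~\eqref{dde}, defined on the whole real line, with the following property. Fix $\varepsilon>0$ and a window length in $\xi$. For slow relationships, with probability at least $1-e^{-c_0N}$, on every window after a transient of bounded slow time, $q$ is uniformly within $\varepsilon$ of $h+z$ for some $z\in\mathcal A$. Moreover:

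(a) If Eq.~\eqref{crit} fails, $\mathcal A=\{z_*\}$ for every delay.

(b) Otherwise every $z\in\mathcal A$ crosses $z_*$ upward and downward forever. The gaps between crossings exceed $T$ and are uniformly bounded. Each gap contains one extremum, whose distance from $z_*$ has a uniform positive lower bound.

(c) Under Eq.~\eqref{crit}, for each $\varepsilon'>0$ there is an $\ell'$ such that, for all large $T$, the gaps are shorter than $T+\ell'$. At distance more than $\ell'$ from the crossings, $z$ is alternately within $\varepsilon'$ of $z_+$ and of $z_-$.
\end{theorem}

Appendices~\ref{A} and \ref{B} give the proof, which holds for every kernel and all $r$, $\lambda$, and $P$. Cases (b) and (c) give exponentially many consecutive conflict cycles. In case (c) a cycle lasts $2\tau[1+O(1/T)]$ rounds. For $T<T_c$ the equilibrium is linearly stable \cite{hayes}, although we do not exclude a coexisting cycle.

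The reference values give $\beta=1/30$, $k\simeq2.773$, and $c\simeq0.871$, which satisfy Eq.~\eqref{crit}. Then $T_c\simeq3.35$, and the plateau levels $q_\pm=h+z_\pm$ are $q_+\simeq0.878$ and $q_-\simeq0.0329$.

\subsection{Wealth response for every kernel}

Put $\lambda'=-\ln(1-\lambda)$ and $r'=-\ln(1-r^2)$.

\begin{theorem}\label{t2}
For any kernel, any relationship parameters, and any time horizon, typical blocks satisfy
\begin{equation}\label{hm}
\min\mathcal H\le\frac{P}{\lambda\av{\sqrt p}^2},\qquad
\max\mathcal H\ge\frac{P}{2q\lambda'+(1-q)r'} ,
\end{equation}
where the extrema are taken over the block.
\end{theorem}

Appendix~\ref{C} gives the proof. We always have $\av{\sqrt p}\ge q$. For slow relationships, Eq.~\eqref{rows} lets us replace $\av{\sqrt p}^2$ by $q$.

Plateaus occupy a fixed share of the time, so all but an arbitrarily small expected fraction of them contain typical blocks. Take slow relationships, a long delay, and the reference $h,\beta,k,P,r,\lambda$. Then $\mathcal H$ falls below 11.5 during high conflict and rises above 45 during low conflict, for every $\theta$.

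A weaker persistence result needs no small-step assumption.

\begin{theorem}\label{t3}
Take the reference values, or replace $\gamma$ by any number in $[0,0.01]$, and take any kernel. There is a constant $C_*$ with the following property. Fix $\Theta>nC_*$ and let $\nu\tau\to\Theta$. With probability tending to one as $N\to\infty$, the intervals
\begin{equation}
(j-1)\Theta+jC_*\le\nu t\le j\Theta-1,\qquad 1\le j<n,
\end{equation}
alternate as follows. For odd $j$, $q\ge0.65$ throughout and $\min\mathcal H<24$. For even $j$, $q\le0.08$ throughout and $\max\mathcal H>31$.
\end{theorem}

The proof is also in Appendix~\ref{C}.

\section{Which inequality accompanies the cycle?}

\subsection{Three balance laws}

Consider the minimum kernel $\theta=0$, the primary model of Ref.~\cite{zhang}. Define
\begin{equation}
A=\frac{P}{2\lambda q},\qquad
\sigma(q)=\lambda+\frac{(1-q)r^2}{\lambda q},\qquad
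\widehat G=\frac{\overline{m^2G}}{\overline{m^2}} .
\end{equation}
The ratio $\sigma$ compares exchange noise with destruction and decreases with $q$. Since $\widehat G$ is a weighted mean, $G$ takes values at least and at most $\widehat G$ in each block.

\begin{theorem}\label{t4}
Let $\theta=0$ and $\sigma(h)<2$. For slow relationships and any delay $T$, typical blocks satisfy
\begin{gather}
\overline{m(1-G)}=A,\label{sen}\\
\widehat G\ \text{ lies between }\ \frac{\sigma}{2}\ \text{ and }\ \frac{\sqrt\sigma}{1+\sqrt\sigma},\label{gini}\\
\overline m\le\frac{A}{1-\widehat G}+\frac P2,\qquad
\max m\ge\frac{A}{1-\widehat G}-P,\label{total}
\end{gather}
where $\sigma=\sigma(q)$.
\end{theorem}

Appendix~\ref{D} derives these relations from the balances for $m$, $m^2$, and $\av{w^2}$. The main work is to exclude a small rich group that would spoil those balances. No convergence to a stationary wealth distribution is assumed.

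Equation~\eqref{sen} says that Sen's welfare index $m(1-G)$ \cite{sen} is inversely proportional to conflict. It therefore cycles for every $T>T_c$. The two ends of Eq.~\eqref{gini} coincide at $\sigma=1$, so $\widehat G$ crosses $1/2$ at
\begin{equation}\label{cross}
q_\times=\frac{r^2}{r^2+\lambda(1-\lambda)} .
\end{equation}
It exceeds $1/2$ at lower conflict and is below $1/2$ at higher conflict. The crossing depends on neither production nor delay.

\subsection{Depletion equalizes and recovery concentrates}

Theorems~\ref{t1}(c) and \ref{t4} give cycles in total wealth and Gini separately. For example, keep the reference $h,\beta,k,P,\lambda$ and set $r=0.07$. Then $\sigma(h)\simeq1.75$, $\sigma(q_-)\simeq1.111$, and $\sigma(q_+)\simeq0.155$. For a long delay and slow relationships, typical blocks on the two plateaus obey
\begin{equation}
\begin{aligned}
\text{recovery:}&\quad \max W>310N,&\widehat G&>0.51,\\
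\text{depletion:}&\quad \overline W<9N,&\widehat G&<0.29 .
\end{aligned}
\end{equation}
Total wealth thus changes by a factor above 34, and inequality moves with it. This holds in all but an arbitrarily small expected fraction of exponentially many cycles.

For $r=\lambda$, Eqs.~\eqref{gini} and \eqref{cross} place the Gini crossing at $A/(1-\widehat G)=P/\lambda^2$, about 67 for the reference values. Reference~\cite{zhang} reports $(m,G)\simeq(80.1,0.528)$ at conflict minima and $(18.0,0.347)$ at maxima. Both points lie on the expected sides. This is only a comparison, since those runs have $\sigma(h)=7.5$.

\section{Discussion and conclusion}

Delayed repair can sustain wealth cycles for times that grow exponentially with the population. For slow relationships, Eq.~\eqref{crit} separates the economies that cycle at some delay from those that never cycle macroscopically. The plateau levels, the period, and the Gini crossing follow from the microscopic parameters.

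The results do not certify the simulated point $N=100$, $\tau=1400$. The constant $a_0$ is not computed, and at $a=0.15$ we prove only the finite number of cycles in Theorem~\ref{t3}. Finite-step corrections appear to matter there: Eq.~\eqref{onset} gives an onset near 1100 rounds, whereas the simulated oscillation still decays at 1200 \cite{zhang}. For the reference trade stake we control harmonic-mean wealth, and the corresponding statement for total wealth remains open.

\appendix
\section{Synchronization of relationships}\label{A}

Throughout the appendices, $C$ denotes a constant independent of $N$ and of time, and $\Delta$ denotes an increment.

Let $z_{ij}=p_{ij}-h$ and $u=q_{\max(0,t-\tau)}-h$. For small $a_0$, Eq.~\eqref{update} shows that a visit changes $z_{ij}$ by $O(a)$. Uniformly in the wealth state, the conditional mean change is
\begin{equation}
a[F(z_{ij},u)+O(a+\gamma/a)] .
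\end{equation}
Each encounter advances $\xi$ by $a/M$. Define a random reference path by $\dot Z=F(Z,u)$, with $Z=0$ for $\xi\le0$. It stays in $[0,1-h]$, because $F(0,u)>0\ge F(1-h,u)$.

If $z\ge0$ obeyed the same differential equation, $D=(z-Z)/(Z+H/2)$ would satisfy
\begin{equation}
\frac{\dot D}{D}=-z+\frac{(c-ku-Z)H/2-H}{Z+H/2}\le-\frac H2 ,
\end{equation}
since $c\le1$ and $Z+H/2\le1$. This contraction holds for every signal $u$.

Form $D_{ij}$ from $z_{ij}$ in this way and put $V_i=(N-1)^{-1}\sum_{j\ne i}D_{ij}^2$. An encounter involves agent $i$ with probability $2/N$. Taylor expansion gives $|N\Delta V_i|\le Ca$ and, conditionally on the past,
\begin{equation}
\begin{aligned}
\E[N\Delta V_i]&\le a\nu(-HV_i+Ca_0),\\
\E[(N\Delta V_i)^2]&\le Ca^2\nu .
\end{aligned}
\end{equation}
Using $e^s\le1+s+s^2$ for $|s|\le1$, we obtain $\E e^{N\Delta V_i}\le1+a\nu H(\eta_1-V_i)$, with $\eta_1=Ca_0$. Hence $\E e^{NV_i}$ starts at one and grows by at most $e^{N\eta_1}$ per encounter. After $n$ encounters,
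\begin{equation}
\Pr(V_i>2\eta_1)\le(n+1)e^{-N\eta_1}.
\end{equation}

Take a union bound over $i$ and $n\le e^{N\eta_1/4}$. For any $\eta>0$ and slow relationships, with probability at least $1-e^{-c_0N}$, at all these times we have
\begin{gather}
\max_i\frac1{N-1}\sum_{j\ne i}|p_{ij}-q|\le\eta,\label{rows}\\
|q-h-Z|\le\eta,\qquad |u-Z(\xi-T)|\le\eta .\label{pert}
\end{gather}
We may take $c_0=\eta_1/8$. Thus $Z$ solves Eq.~\eqref{dde} with an error of at most $\eta$ in the delayed argument. Call such a path an $\eta$-solution.

\section{Persistence under the delay equation}\label{B}

\subsection{Static response}

Let $g(u)\in(0,1-h]$ be the positive root of $F(\cdot,u)$. It is nonincreasing, and $F(z,u)=(g-z)(z+H/g)$. Therefore, while the delayed value stays in $[u_1,u_2]$, a solution approaches $[g(u_2),g(u_1)]$ at exponential rate at least $H$.

A two-cycle of $g$ satisfies $H/z_1+c-z_1=kz_2$ and the same equation with the indices exchanged. Subtraction gives $z_1z_2=H/(k-1)$, and then $z_1+z_2=c$. So a two-cycle exists exactly under Eq.~\eqref{crit}, and it is $\{z_-,z_+\}$.

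Also $|g'(z_*)|=B/\alpha$. This exceeds one exactly when $k>1$ and $z_*>z_0=\sqrt{H/(k-1)}$. Since $(k+1)z_0^2-cz_0-H=z_0(2z_0-c)$, this is again Eq.~\eqref{crit}.

If Eq.~\eqref{crit} fails, the increasing map $g\circ g$ has only one fixed point, and its iterates shrink $[0,1-h]$ to $z_*$. The only solution with values in $[0,1-h]$ on the whole line is then $z_*$. By the Arzel\`a--Ascoli theorem, translates of $\eta$-solutions approach it as $\eta\to0$ and the elapsed time grows. This proves case (a).

\subsection{Escape from equilibrium}

Assume Eq.~\eqref{crit} and $T>T_c$. Write $y=z-z_*$, and let a subscript $T$ denote a delayed value. Then
\begin{align}
\dot y&=-(H/z_*+z)y-kz\,y_T,\label{y}\\
\ddot y&=-(2z+kz_T-c)\dot y-kz\,\dot y_T .\label{yy}
\end{align}
Call a solution \emph{regular} if $\dot y\ne0$ on some closed interval of length $T$ in $\xi>0$. This is an open condition on the initial history. The zero history is regular, because $\dot z=H+cz-z^2>0$ on $[0,T]$.

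Apply an integrating factor to Eq.~\eqref{yy}. After a regular interval, the next zero of $\dot y$ is simple, and $\dot y$ keeps its new sign for longer than $T$. By induction, later extrema are more than $T$ apart.

At a maximum, $y_T<y$, so Eq.~\eqref{y} forces $y_T<0<y$. The preceding zero $\zeta$ is thus less than $T$ earlier. At the next zero $\zeta'$, Eq.~\eqref{y} requires $y(\zeta'-T)>0$, so $\zeta'-\zeta>T$. The same holds at minima. Simple zeros and extrema therefore alternate.

For $B>\alpha$ and $T>T_c$, the equation $\Lambda+\alpha+Be^{-\Lambda T}=0$ has a root $\Lambda_1+i\Lambda_2$ with $\Lambda_1>0$ and $0<\Lambda_2T<\pi$ \cite{hayes,hadeler}. Define
\begin{equation}
J(\xi)=y(\xi)-B\int_0^Te^{-\Lambda s}y(\xi-T+s)\,ds .
\end{equation}
Differentiation gives
\begin{equation}\label{J}
\dot J=\Lambda J-y(y+ky_T).
\end{equation}

Suppose a regular solution were eventually monotone. Then $|y|$ would decrease to zero with $y$ of one sign, giving $0<|y|\le C|\mathrm{Im}\,J|$. Equation~\eqref{J} would make $|J|$ grow exponentially, although it is bounded. So there are infinitely many extrema.

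Next suppose that eventually $|y|\le\varepsilon_0$. At a zero $\zeta$, put $I_\zeta=\int_{\zeta-T}^\zeta|y|$. The function $y$ has one sign on this interval, so
\begin{equation}
|J(\zeta)|\ge Be^{-\Lambda_1T}\cos(\Lambda_2T/2)\,I_\zeta .
\end{equation}
By Eq.~\eqref{y}, $|y|\le kI_\zeta$ on $[\zeta,\zeta+T]$, and $|y|$ then decreases until the next zero $\zeta'$. Variation of constants in Eq.~\eqref{J} gives
\begin{equation}
|J(\zeta')|\ge e^{\Lambda_1T}(1-C\varepsilon_0)|J(\zeta)| .
\end{equation}
For small $\varepsilon_0$ this again contradicts boundedness. Hence every regular solution has arbitrarily late extrema with $|y|\ge\varepsilon_0$, where $\varepsilon_0$ does not depend on the solution.

\subsection{Trapping of perturbed solutions}

Work in the compact space of histories $\psi:[-T,0]\to[0,1-h]$ with Lipschitz constant at most $\max|F|$. Let $\mathcal C$ be the closed set of monotone histories with $F(\psi(0),\psi(-T))=0$ and $|\psi(0)-z_*|\ge\varepsilon_0$. Every regular solution visits $\mathcal C$ at arbitrarily late times.

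Every member of $\mathcal C$ is regular. Indeed, it is nonconstant, and its solution starts with $\dot y(0+)=0$. By Eq.~\eqref{yy}, $\dot y$ vanishes until some $\xi_0<T$ and is nonzero on $(\xi_0,\xi_0+T]$, hence also slightly beyond.

Choose a compact neighborhood $\mathcal U$ of $\mathcal C\cup\{0\}$ consisting of regular histories. Each solution starting in $\mathcal U$ lies in the interior of $\mathcal U$ at some time later than its regular interval. A finite cover and Gronwall's inequality give $T_*<\infty$ such that, for small $\eta$, every $\eta$-solution in $\mathcal U$ returns to $\mathcal U$ after a time in $[T,T_*]$. Thus $Z$ visits $\mathcal U$ in every closed interval of length $T_*$.

Let $\mathcal A$ be the set of exact solutions on the whole line with this visiting property. It is translation invariant and compact under locally uniform convergence. Any limit of translates of $\eta$-solutions, as $\eta\to0$ and the elapsed time grows, belongs to $\mathcal A$. The Arzel\`a--Ascoli theorem and Eq.~\eqref{pert} give the approximation in Theorem~\ref{t1}.

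Members of $\mathcal A$ have arbitrarily early regular intervals, so the alternation of zeros and extrema holds on the whole line. Compactness bounds the gaps above and the extrema away from zero. This proves (b).

\subsection{Long delays}

We first show that crossings stay steep as $T$ grows. Since $B>\alpha$, we can choose $\delta,\alpha_+,B_-,V>0$, independent of $T$, as follows. When $|y|\le2\delta$, we have $kz\ge B_-$, and the damping coefficient in Eq.~\eqref{y} is at most $\alpha_+$. If also $|y_T|\le2\delta$, the same bound holds in Eq.~\eqref{yy}. Finally,
\begin{equation}
\Gamma=B_-\int_0^Ve^{-\alpha_+s}\,ds\in(1,2),
\end{equation}
which implies $\alpha_+<B_-$. Fix a large $\ell$, take $T>2\ell+V$, and put
\begin{equation}
\rho=\min_{\mathcal A}\max(|y(0)|,\ell|\dot y(0)|)>0 .
\end{equation}
Wherever $|y|<\rho$ we have $|\dot y|\ge\rho/\ell$. Hence $|y|\ge\rho$ at distance at least $\ell$ from the zeros.

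We claim that $\rho\ge\delta$. Suppose instead that $\rho<\delta$. If $\zeta$ is a zero, then $y_T$ has magnitude at least $\rho$ and sign opposite to $y$ on $[\zeta+T-\ell-V,\zeta+T-\ell]$. Integrating Eq.~\eqref{y} there shows that $|y|$ reaches $\Gamma\rho$, unless it has already exceeded $2\delta>\Gamma\rho$. So all extrema have magnitude at least $\Gamma\rho$.

Take a solution attaining the minimum $\rho$. Equation~\eqref{y} gives
\begin{equation}\label{back}
|y_T|\le(\alpha_+|y|+|\dot y|)/B_- ,
\end{equation}
so $|y(-T)|<\rho$ for large $\ell$. The times $0$ and $-T$ lie on monotone branches, each within $\ell$ of the zero on its branch. These zeros are distinct and less than $2T$ apart, so they are consecutive. Thus $\dot y(0)$ and $\dot y(-T)$ have opposite signs.

Move backward from $0$, for a time at most $V$, while $|y|<\Gamma\rho$ and $|y_T|<\rho$. Neither derivative vanishes there, and Eq.~\eqref{yy} gives
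\begin{equation}\label{steep}
\frac{d|\dot y|}{d\xi}\ge-\alpha_+|\dot y|+B_-\rho/\ell .
\end{equation}
It follows that $|\dot y|\le e^{\alpha_+V}\rho/\ell$ and $|y|\le\rho(1+Ve^{\alpha_+V}/\ell)$. For large $\ell$, these bounds and Eq.~\eqref{back} keep both conditions strict, so they hold on all of $[-V,0]$. Integrating Eq.~\eqref{steep} now gives $|\dot y(0)|\ge\Gamma\rho/\ell$, contrary to $|\dot y(0)|\le\rho/\ell$.

Hence $y\ge\delta$ on $[\zeta+\ell,\zeta'-\ell]$ for every positive half-cycle $(\zeta,\zeta')$, and similarly for negative ones. Relaxation toward $g$ makes $y$ negative on $[\zeta+T+C,\zeta'+T-\ell]$, so $\zeta'-\zeta\le T+C$.

The map $g\circ g$ has just the fixed points $z_-,z_*,z_+$, and $z_*$ is repelling. Some iterate $g^{2j}$ therefore sends $[z_*+\delta,1-h]$ within $\varepsilon'/2$ of $z_+$. Apply the relaxation estimate $2j$ times, with a small enough error at each step. Then $|z-z_+|\le\varepsilon'$ on $[\zeta+2jT+C,\zeta'+2jT-\ell]$, with $j$ and $C$ independent of $T$. This interval covers the $2j$th subsequent half-cycle except for end pieces of bounded length. Negative half-cycles are treated in the same way, which proves (c).

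\section{Harmonic-mean wealth and the reference values}\label{C}

From now on $x\le y$ are the wealths of a pair, $\pi(R)$ is the fraction of agents with wealth above $R$, and $w\wedge R=\min(w,R)$. The \emph{drift} of an observable is $N$ times its expected change in one encounter. If its increments are $O(1/N)$, its martingale part over a block vanishes in mean square as $N\to\infty$. Markov's inequality converts small time-averaged expected errors into statements about typical blocks.

\subsection{Proof of Theorem~\ref{t2}}

Consider $\av{\ln(1+w/R)}$, which starts below $w_0/R$. Production raises it by at most $P/R$, and trade has nonpositive drift by concavity. Since $K_\theta\ge x/2$, a conflict with $x>R$ lowers the sum over agents by at least $\lambda/4$. As $p_{ij}\ge h$, the time average of $\E\pi(R)^2$ is at most $C/R+C/N$.

Next consider $\av{w\wedge R}$. Production adds at most $P$, and trade again has nonpositive drift. Its balance over a block gives
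\begin{equation}
2\lambda\,\overline{\av{pK_\theta\mathbf 1_{y\le R}}}\le P+R/L+o(1).
\end{equation}
Because $1/K_\theta\le1/x+1/y$, the Cauchy--Schwarz inequality yields
\begin{equation}
\mathcal H\,\av{\sqrt p\,\mathbf 1_{y\le R}}^2\le2\av{pK_\theta\mathbf 1_{y\le R}} .
\end{equation}
Removing the indicator on the left changes the bracket by at most $2\pi(R)$. Taking $R$, $L$, and $N$ large in that order proves the first bound.

For the second, sample $\av{\ln(w\wedge R)}$ just after production, when it lies in $[\ln P,\ln R]$. Production adds at least $P/\mathcal H-P/R$. The encounter drift is at least $-2q\lambda'-(1-q)r'-C\pi(R/2)$. Summing over the block and taking the same limits completes the proof.

\subsection{Proof of Theorem~\ref{t3}}

Realize $I$ as $\mathbf 1_{U<p}$ with $U$ uniform. The update is then nondecreasing in $p$ and $d$ and nonincreasing in $b$. We compare each pair with two chains indexed by visits.

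The upper chain has $b=0.275$ and $\gamma d=0.01$, and starts at $p=1$. It satisfies $\E p'\le0.83375p+0.01275$, so its mean eventually stays below $0.077$.

The lower chain has $b=0.04$ and $d=0$, and starts at $p=h$. Write $\tilde p=p+a(1-p)I$, so that $p'=0.96\tilde p+0.04h$. For $\phi(p)=-1/(p+0.1)$,
\begin{align}
\E\phi(\tilde p)-\phi(p)&=\frac{0.15p(1-p)}{(p+0.1)(0.85p+0.25)},\\
\E[\phi(\tilde p)-\phi(p')]&\le\frac{p-0.02+0.15p(1-p)}{24(p+0.1)^2}.
\end{align}
Multiply $\E\Delta\phi-0.1(0.65-p)$ by $24(p+0.1)^2(0.85p+0.25)$. The result is at least
\begin{equation}
p^2(2.04p^2-3.7905p+1.7852)+0.00424p+0.0011 .
\end{equation}
The quadratic factor has negative discriminant, so this is at least $0.0011$. Since $\phi$ is bounded, the long-run average of $\E p$ exceeds $0.65$. The chain is monotone and starts at its lowest state, so $\E p$ increases to that limit.

At any time, run these chains on all pairs using the preceding $C_1M$ encounters. Each pair receives asymptotically a Poisson number of visits with mean $C_1$. For large $C_1$, the expected pair averages are therefore below $0.08$ and above $0.65$, with fixed margins. Changing one encounter changes either average by at most $2/M$. The bounded-differences inequality \cite{mcdiarmid} shows that the margins fail with probability at most $2e^{-M/C}$. A union bound covers all the relevant times.

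Thus $b\le0.04$ throughout the preceding interval of length $C_1$ in $\nu t$ implies $q\ge0.65$, and $b\ge0.275$ implies $q\le0.08$. In turn, $q\ge0.65$ gives $b\ge0.2754$ one delay later, and $q\le0.08$ gives $b\le0.0383$. Initially $b<0.04$ for a full delay. Induction, with $C_*=C_1+2$, proves the alternation. Equation~\eqref{hm} then gives the values $23.7$ and $31.9$ for $\mathcal H$.

\section{Total wealth and Gini}\label{D}

If Eq.~\eqref{rows} ever fails, continue the process with all $p_{ij}$ frozen at the current $q$. This changes the process with probability at most $e^{-c_0N}$. We may therefore assume Eq.~\eqref{rows} always, with $q$ constant in each block after slightly enlarging $\eta$. Write
\[
m_R=\av{w\wedge R},\quad v=\av x,\quad v_R=\av{x\wedge R},\quad f=\av{x^2}.
\]

\subsection{Rich agents lose more than they produce}

We claim that there are $\delta,R,L_0>0$ such that, for small $\eta$ and large $N$, a block of $L_0$ rounds from any state satisfies
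\begin{equation}\label{floor}
\E\,\overline{m_R}\ge A+\delta .
\end{equation}
We may assume $\E\overline{m_R}\le C_0=1+P/(2\lambda h)$. Then $\E\overline{\pi(R')}\le C_0/R'$ for $R'\le R$. Each agent misses all encounters of a round with probability at least $e^{-3}$.

First we bound the spread from below. Set $R_0=4e^3C_0$ and $\psi_i=(w_i\wedge R_0)/R_0$. Let $\mathcal V$ be the variance of $\psi$ across agents, let $S_0=\av{|\psi_i-\psi_j|}\ge\mathcal V$, and let $\varpi$ be the fraction of agents with wealth in $[P,R_0]$. A conflict between two such agents changes each $\psi$ by at least $\lambda P/R_0$. The drift of $\mathcal V$ is therefore at least
\[
2h(\lambda P/R_0)^2\varpi^2-4S_0-O(1/N).
\]
Within one round, summation by parts bounds $\sum_n(1-n/N)\Delta_n\mathcal V$ above by the round average of $\mathcal V$. Hence
\[
\E\,\overline{(1-n/N)\varpi^2}\le C\,\E\overline{S_0}+O(1/N).
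\]
Agents untouched since production have wealth at least $P$, so $\E\overline{(1-n/N)\varpi}\ge e^{-3}/4-O(1/N)$. For $R\ge R_0$ we also have $S_0\le2(m_R-v_R)/R_0$. Jensen's inequality now gives
\begin{equation}\label{spread}
\E(\overline{m_R}-\overline{v_R})\ge2\delta ,
\end{equation}
with $\delta\in(0,1)$ independent of $R$ and $L_0$.

Next let $\chi(0)=0$, with $\chi'=1$ up to $R_1$ and $\chi'(w)=\max[0,1-\varepsilon_1\ln(w/R_1)]$ beyond. Take $R\ge R_0$ so large that $\chi$ is constant above $[1-\max(r,\lambda)]R$. An encounter does not change $\chi$ for an agent above $R$. For other agents, a conflict costs at most $\lambda x$. A trade costs at most $C\varepsilon_1x$ in expectation, since $w|\chi''|\le\varepsilon_1$.

Production adds at least $P[1-\pi(R_1)]$ to $\av\chi$. The expected value of $\pi(R_1)$ just after production is at most $e^3$ times its expected round average. As $0\le\chi\le R$,
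\[
\frac R{L_0}\ge P\left(1-\frac{e^3C_0}{R_1}\right)-(2\lambda q+C\varepsilon_1)\E\overline{v_R}-2\eta R .
\]
Choose $\varepsilon_1$, $R_1$, $R$, $L_0$, and $\eta$ in that order to obtain $\E\overline{v_R}\ge A-\delta$. Adding Eq.~\eqref{spread} proves Eq.~\eqref{floor}.

\subsection{Absence of condensation}

Let $\Psi$ be the expected change of $x^{2+\mu}+y^{2+\mu}$ in an encounter with conflict probability $p$. The ratio $\Psi/(xy^{1+\mu})$ extends continuously to $(x/y,p,\mu)\in[0,1]\times[h,1]\times[0,1]$. It equals $-(2+\mu)\lambda p$ at $x/y=0$. For $\mu=0$,
\begin{equation}\label{pair}
\Psi=-2\lambda p\,[xy+(1-\sigma(p))x^2].
\end{equation}
Since $\sigma(p)\le\sigma(h)<2$, we can fix $\mu\in(0,1)$ for which the ratio is uniformly negative.

For each $\varepsilon_2>0$ there is then a $c_1>0$ with
\begin{align}
\Psi\le{}&C-c_1xy^{1+\mu}-(2+\mu)\lambda p(1-\varepsilon_2)\nonumber\\
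&\times[(x\wedge R)y^{1+\mu}+(y\wedge R)x^{1+\mu}].\label{psi}
\end{align}
For bounded $y$ the constant suffices. For large $y$ and small $x/y$, use the limiting ratio. For large $y$ and $x/y$ bounded below, use uniform negativity and $R\ll x$. The last term in the bracket is at most $(R/y)xy^{1+\mu}$ in both cases.

Put $X=\av{w^{1+\mu}}$ and $Y=\av{xy^{1+\mu}}$. By Eq.~\eqref{rows}, the pair average of $p$ times the bracket in Eq.~\eqref{psi} is at least $2X(qm_R-\eta R-R/N)$. Production raises $\av{w^{2+\mu}}$ by at most $(2+\mu)PX$, with $X$ evaluated afterward.

Let $X_0$ be the value of $X$ after the first production of a block, and let $\mathcal T$ be its subsequent total variation in the block. An encounter changes $NX$ by at most $Cxy^\mu\le\varepsilon_3xy^{1+\mu}+C(\varepsilon_3)$. Production changes $X$ by at most $\varepsilon_3X+C(\varepsilon_3)$. For small $\varepsilon_3$ it follows that
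\begin{equation}\label{tv}
\E\mathcal T\le2L_0\varepsilon_3(X_0+\E\overline Y)+C(\varepsilon_3).
\end{equation}

Replace $X$ by $X_0$ in the production and loss terms, at a cost $C\E\mathcal T$. By Eq.~\eqref{floor}, the coefficient of $(2+\mu)X_0$ is at most
\[
P-2\lambda(1-\varepsilon_2)[q(A+\delta)-\eta R-R/N]\le-\lambda h\delta
\]
for small $\varepsilon_2$ and $\eta$ and large $N$. Choosing $\varepsilon_3$ small then gives, over the block,
\begin{equation}
\E\,\Delta\av{w^{2+\mu}}\le C-c_2(X_0+\E\overline Y),\qquad c_2>0 .
\end{equation}
Sum this over blocks and use Eq.~\eqref{tv}. For every $n$,
\begin{equation}\label{ui}
\frac1n\sum_{\text{first }n\text{ blocks}}\E\left[\max X+\overline Y\right]\le C .
\end{equation}

\subsection{The three balances}

Now use blocks whose length $L$ is a large multiple of $L_0$. If $p_{ij}=q$, the drifts of $m$, $m^2$, and $\av{w^2}$ are
\[
-2\lambda qv,\qquad -4\lambda qmv,\qquad -2\lambda q[\av{xy}+(1-\sigma)f],
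\]
apart from a term of order $1/N$ in the second. Production raises $m$ by $P$ and each of the other two by $2P(m_t+P/2)$, where $m_t$ is the mean just before production. Let $\widetilde m$ be the average of $m_t+P/2$ over the rounds of the block. We claim that typical blocks satisfy
\begin{equation}\label{three}
\overline v=A,\quad \overline{mv}=A\widetilde m,\quad
\overline{m^2}+(1-\sigma)\overline f=2A\widetilde m .
\end{equation}

To prove this, use a new large cap $R$ and the bounded observables $m_R$, $m_R^2$, and $\av{(w\wedge R)^2}$. Their boundary terms per round are at most $R^2/L$, and their martingale parts vanish as $N\to\infty$.

The cap has no effect on pairs with $y\le R/2$, and replacing $p_{ij}$ by $q$ for these pairs costs $C\eta R^2$. For other pairs, a capped wealth changes by at most $x$ and its square by at most $3xy$. Their contribution to each drift is thus at most $CR^{-\mu}Y$. In the drift of $m_R^2$ we may replace $m_Rv$ by $mv$. Indeed, $v\le(2/N)\sum_{i\ne l}w_i$ for every $l$, so $(m-m_R)v\le2R^{-\mu}Y$. The production errors are at most $CR^{-\mu}X$. Finally,
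\[
0\le m^2-\av{xy}\le\frac{\av{w^2}}{N-1}\le2N^{-\mu}m^{1-\mu}X .
\]
By Eq.~\eqref{ui}, all errors are small in typical blocks if we choose $R$, $L$, $\eta$, and $N$ in that order. This proves Eq.~\eqref{three}.

The identity $v=m[1-NG/(N-1)]$ \cite{zhang} gives Eq.~\eqref{sen} and $\overline{mv}=(1-\widehat G)\overline{m^2}$ as $N\to\infty$. We may divide by $\overline{m^2}$, since it is at least $\overline v^{\,2}$. Eliminating $\widetilde m$ from Eq.~\eqref{three} yields
\begin{equation}
1-2\widehat G=(1-\sigma)\,\overline f/\overline{m^2}.
\end{equation}
Now $v^2\le f\le m^2$, and the Cauchy--Schwarz inequality gives $(1-\widehat G)^2\le\overline f/\overline{m^2}\le1$. The upper value corresponds to $\widehat G=\sigma/2$ and the lower to $\widehat G^2=\sigma(1-\widehat G)^2$. This proves Eq.~\eqref{gini}.

The second balance reads $\overline{m^2}=\widehat A\,\widetilde m$, where $\widehat A=A/(1-\widehat G)$. During a round, $m$ lies between $m_{t+1}$ and $m_t+P$. Hence $\widetilde m\le\overline m+P/2+m_{\rm start}/L$. The last term is typically small, because Eq.~\eqref{ui} bounds the average of $\E m_{\rm start}^{1+\mu}$ by $CL$. Thus $\overline m^{\,2}\le\widehat A(\overline m+P/2)$ up to a small error, which gives the first bound in Eq.~\eqref{total}. Also $(m_t+P)^2\le(m_t+P/2)(m_t+2P)$, so $\overline{m^2}\le\widetilde m(\max m+P)$. This gives the second bound and completes the proof of Theorem~\ref{t4}.

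\section{Relation to other oscillation and moment results}\label{E}

The deterministic ideas in Appendix~\ref{B} have classical sources. Slow oscillation goes back to Wright \cite{wright}, and projection on an unstable mode to Grafton \cite{grafton}. Square waves \cite{mpn} and attractors of slowly oscillating solutions \cite{walther} are known for equations with linear damping and a separate delayed term. Equation~\eqref{dde} multiplies current and delayed values, and we need robustness to persistent errors, so we gave direct proofs. The passage from perturbed paths to invariant sets follows the pseudotrajectory viewpoint \cite{benaim}.

For finite-dimensional monotone systems, Angeli and Sontag showed that a two-cycle of the static response gives long runs of oscillations at large delay, and that its absence gives convergence \cite{angeli}. Theorems~\ref{t1}(a) and \ref{t3} use that idea. Parts (b) and (c) of Theorem~\ref{t1} go further by showing that the oscillation does not wear out.

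Moment balances are standard in kinetic wealth models \cite{matthes}, and the second moment drives a known proof of yard-sale condensation \cite{borgers}. The Gini theorem of Ref.~\cite{zhang} gives the sign of the mean response to one uniformly selected harmonic loss. Theorem~\ref{t4} bounds the level of inequality in the running minimum-kernel economy, including production, trade, and relationship-dependent conflict.

\begin{thebibliography}{99}
\bibitem{boghosian} B. M. Boghosian, M. Johnson, and J. A. Marcq, J. Stat. Phys. \textbf{161}, 1339 (2015).
\bibitem{borgers} C. B\"orgers and C. Greengard, A new probabilistic analysis of the yard-sale model, arXiv:2308.01485.
\bibitem{galick} A. Galick, W. Klein, J. Tobochnik, and H. Gould, Wealth condensation and poverty dynamics in an agent-based asset exchange model with economic growth, arXiv:2612.33785.
\bibitem{calvelli} M. Calvelli and E. M. F. Curado, Entropy \textbf{25}, 1236 (2023).
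\bibitem{benisty} H. Benisty, Phys. Rev. E \textbf{95}, 052307 (2017).
\bibitem{jochim} A. Jochim and S. Bornholdt, Phys. Rev. E \textbf{112}, L062302 (2025).
\bibitem{zhang} S. Zhang, Z. Wang, X. Zhang, Y. Wu, and J. Li, Endogenous wealth cycles from common destruction, production, and delayed relationship repair, arXiv:2611.39293.
\bibitem{hayes} N. D. Hayes, J. London Math. Soc. \textbf{25}, 226 (1950).
\bibitem{wright} E. M. Wright, J. Reine Angew. Math. \textbf{194}, 66 (1955).
\bibitem{hadeler} K. P. Hadeler and J. Tomiuk, Arch. Ration. Mech. Anal. \textbf{65}, 87 (1977).
\bibitem{mpn} J. Mallet-Paret and R. D. Nussbaum, Ann. Mat. Pura Appl. \textbf{145}, 33 (1986).
\bibitem{walther} H.-O. Walther, Mem. Amer. Math. Soc. \textbf{113}, No.~544 (1995).
\bibitem{itkin} I. Itkin, Delayed repression and emergent instability in adaptive multi-agent systems, arXiv:2605.30392.
\bibitem{ditlevsen} S. Ditlevsen and E. L\"ocherbach, Multi-class oscillating systems of interacting neurons, arXiv:1512.00265.
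\bibitem{lucon} E. Lu\c{c}on and C. Poquet, Periodicity and longtime diffusion for mean field systems in $\mathbb R^d$, arXiv:2107.02473.
\bibitem{sen} A. Sen, Rev. Econ. Stud. \textbf{43}, 19 (1976).
\bibitem{mcdiarmid} C. McDiarmid, in \emph{Surveys in Combinatorics, 1989} (Cambridge University Press, 1989), p.~148.
\bibitem{grafton} R. B. Grafton, J. Differential Equations \textbf{6}, 87 (1969).
\bibitem{benaim} M. Bena\"im, in \emph{S\'eminaire de Probabilit\'es XXXIII}, Lecture Notes in Mathematics Vol.~1709 (Springer, 1999), p.~1.
\bibitem{angeli} D. Angeli and E. D. Sontag, Oscillations in I/O monotone systems under negative feedback, arXiv:q-bio/0701018.
\bibitem{matthes} D. Matthes and G. Toscani, J. Stat. Phys. \textbf{130}, 1087 (2008).
\end{thebibliography}
\end{document}
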